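\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\id}{id}
\newcommand\eps{\varepsilon}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}

\title{Classification of tight contact structures with parallel dividing curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zhang gave a closed formula for the number of tight contact structures on a solid torus with any number of parallel dividing curves. We extend their formula to general $3$-manifolds. On any compact $3$-manifold, we classify the tight contact structures with parallel dividing curves in terms of primitive structures and planar diagrams. If the manifold is irreducible and has no essential disk or annulus along the curves, we prove that only finitely many primitive structures of bounded Giroux torsion exist, up to contactomorphism. A single finite formula then gives the count for all multiplicities. This covers every hyperbolic knot exterior with every slope. We also give explicit formulas for the thickened torus with arbitrary dividing set.
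\end{abstract}

\maketitle

\section{Introduction}
On a $3$-manifold with convex boundary, tight contact structures have to be classified separately for each dividing set. Fixing the isotopy classes of the dividing curves still leaves infinitely many problems, because each curve can be repeated. The main earlier results on repeated curves are these:
\begin{itemize}
\item $F\times S^1$ with dividing curves parallel to the fiber: Here the problem is governed by multicurves on the surface $F$. See Giroux \cite{Gi01} and Honda \cite{Ho2}.
\item $T^2\times[0,1]$: Giroux \cite{Gi00} and Honda \cite{Ho1} settled the case of two curves on each end, and Honda also settled the nonrotative case. His reduction of the general case to these was withdrawn in \cite{HoE}. There he showed that the nonrotative layer next to a boundary torus is not unique, proved that it is well defined up to ``disk-equivalence,'' and studied the ambiguity in special cases.
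\item $S^1\times D^2$: Li and Zhang \cite{LZ} settled every dividing set.
\end{itemize}
To state the last result, take $2n$ dividing curves of slope $-p/q=[r_0,\dots,r_k]$, where $r_i\le-2$ and the meridian has slope $0$. Put
\[r=|(r_0+1)\cdots(r_{k-1}+1)r_k|,\qquad s=|(r_0+1)\cdots(r_k+1)|,\]
with $r=s=1$ for the slope $-1$. Then the number of tight contact structures is
\begin{equation}\label{eq:LZ}
C_n\bigl((r-s)n+s\bigr),\qquad\text{where } C_n=\frac1{n+1}\binom{2n}n.
\end{equation}
The proof depends on the meridian disk, which always supplies a bypass lowering $n$. In other manifolds such a bypass need not exist, and tori with more than two dividing curves occur naturally, for example around torus knots \cite{ELT}. We show that a formula like \eqref{eq:LZ} holds nonetheless.

Let $M$ be a compact oriented $3$-manifold with a dividing set on $\partial M$. A \emph{band} is a subsurface of $\partial M$ of one of two kinds:
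\begin{itemize}
\item a torus component carrying $\ell$ parallel essential dividing curves, or
\item an annulus that meets the dividing set in $\ell+1\ge2$ parallel copies of its core.
\end{itemize}
We call $\ell$ the \emph{width} of the band, and we call curves in the band parallel to its dividing curves \emph{fibers}. Fix disjoint bands $B_1,\dots,B_m$, keep the dividing set outside them fixed, and let the widths $\vec\ell=(\ell_1,\dots,\ell_m)$ vary by even numbers. Let $N(\vec\ell)$ be the number of tight contact structures up to isotopy relative to $\partial M$. This can be infinite when $M$ contains an incompressible torus. We therefore also use the number $N_\tau(\vec\ell)$ of tight contact structures with Giroux torsion at most $\tau$, up to contactomorphism relative to $\partial M$. By \cite{CGH}, it is always finite.

A tight contact structure is \emph{primitive} if it contains no bypass whose attaching arc lies in a band of width at least $3$ and meets three different dividing curves. In a band of width $2$, a structure may be \emph{flexible}, meaning that two particular ways of folding the band give the same result (Definition~\ref{def:flex}). In a torus band this can happen for either of two signs. In all other cases the structure is \emph{rigid} in the band. Given a primitive $\eta$ of width $k$ in $B_i$, put $j=(\ell-k)/2$ and define the weight $w_i(\eta,\ell)$ by the table below. Binomial coefficients with negative lower entry are zero.
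\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|ccc}
&\text{rigid}&\text{flexible for one sign}&\text{flexible for both signs}\\\hline
\text{torus band}&\binom\ell j&\frac12\binom\ell{\ell/2}&C_{\ell/2}\\
\text{annular band}&\binom\ell j-\binom\ell{j-1}&C_{\ell/2}&\text{does not occur}
\end{array}
\]

\begin{theorem}\label{thm:main}
Let $M$ be a compact oriented $3$-manifold with bands $B_1,\dots,B_m$.
\begin{enumerate}[(1)]
\item Every tight contact structure is obtained by folding a primitive one, which is unique up to rotating the torus bands. Moreover,
\[N(\vec\ell)=\sum_{\eta}\ \prod_{i=1}^m w_i(\eta,\ell_i),\]
where $\eta$ runs over the primitive isotopy classes of all widths. The same formula gives $N_\tau(\vec\ell)$ if one works throughout with contactomorphism classes of torsion at most $\tau$.
\item Assume that
\begin{itemize}
\item[$(*)$] $M$ is irreducible, the bands are $\pi_1$-injective, and every incompressible annulus in $M$ bounded by fibers is parallel to an annulus inside a band.
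\end{itemize}
Then there are only finitely many primitive contactomorphism classes of torsion at most $\tau$, over all widths. Thus one finite sum gives $N_\tau(\vec\ell)$ for every $\vec\ell$. If in addition $M$ contains no incompressible torus, as for a handlebody, then the same is true of $N(\vec\ell)$.
\end{enumerate}
\end{theorem}

Part (1) comes from an explicit bijection with planar diagrams, given in Proposition~\ref{prop:param} and Lemma~\ref{lem:count}. For a single boundary torus, the theorem reads as follows.

\begin{corollary}\label{cor:torus}
Let $M$ be irreducible with $\partial M$ an incompressible torus, and let $\gamma$ be a slope that is not the boundary slope of an essential annulus. For each $\tau$ there are nonnegative integers $a,b,c_1,\dots,c_K$ such that, for all $n\ge1$, the count with $2n$ dividing curves of slope $\gamma$ is
\[N_\tau(2n)=a\,C_n+\frac b2\binom{2n}n+\sum_{k=1}^Kc_k\binom{2n}{n-k}.\]
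In particular, $N_\tau(2n)/C_n$ is a rational function of $n$. If $M$ is hyperbolic, this holds for every $\gamma$, and $K$ can be chosen independently of $\tau$.
\end{corollary}

For the solid torus, Theorem~\ref{thm:main}(1) gives the same expression with $a=2s-r$, $b=2(r-s)$, and all $c_k=0$. This recovers \eqref{eq:LZ} without the Floer theory used in \cite{LZ}. We can also evaluate every constant for the thickened torus. Together with the known nonrotative case, the next theorem classifies its tight contact structures for all dividing sets.

\begin{theorem}\label{thm:thick}
Give $T^2\times\{i\}$ a dividing set of $2n_i$ parallel essential curves, for $i=0,1$.
\begin{enumerate}[(1)]
\item Suppose the slopes differ, and the shortest Farey path from the first to the second, in the direction of twisting, has continued fraction blocks with $d_1,\dots,d_h$ edges. The number of isotopy classes of minimally twisting tight contact structures on $T^2\times[0,1]$ is
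\[
\begin{cases}
C_{n_0}C_{n_1}\left(\tfrac12(n_0+1)(n_1+1)+d_1-1\right)&\text{if }h=1,\\[3pt]
C_{n_0}C_{n_1}(n_0+d_1)(n_1+d_h)\prod_{1<i<h}(d_i+1)&\text{if }h\ge2.
\end{cases}
\]
\item For any slopes and any $j\ge1$, there are $\frac12\binom{2n_0}{n_0}\binom{2n_1}{n_1}$ isotopy classes with exactly $j$ extra half twists.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main}(1) lets planar diagrams act on contact structures by attaching $S^1$-invariant layers. Its starting point is that a fold can be undone by attaching a further layer. This is used by Honda, Kazez, and Mati\'c \cite{HKM}, by Honda \cite{HoE}, and by Li and Zhang \cite{LZ}; the operations also appear as the creation and annihilation operators of Mathews \cite{Ma}. We combine it with an argument in the style of the Eilenberg--Zilber lemma and Newman's diamond lemma to decide exactly when two folds agree. For a torus band this sharpens \cite{HoE}. A similar decomposition of arc diagrams on surfaces is used by Do, Koyama, and Mathews \cite{DKM}.

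For part (2), we prove that primitive structures of width at least $3$ glue to a tight structure, and that no isotopy of the gluing surface lowers its width. The method is the isotopy discretization of Colin \cite{Co} and the state traversal of Honda \cite{HoG}. Primitive structures of unbounded width on $M$ would then give infinitely many inequivalent structures on one fixed larger manifold, against the finiteness theorem of Colin, Giroux, and Honda \cite{CGH}. This argument gives no effective bound on the number of terms, and we do not compute the constants for general $M$. The annulus condition in $(*)$ cannot be dropped, as Lemma~\ref{lem:W} shows.

{\bf Organization of the paper.} Section~\ref{sec:prelim} sets up layers and states the results that we quote. Section~\ref{sec:band} contains the parametrization and the gluing theorem. Theorem~\ref{thm:main} and Corollary~\ref{cor:torus} are proved in Section~\ref{sec:proof}, and the solid and thickened tori are treated in Section~\ref{sec:tori}.

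\section{Preliminaries}\label{sec:prelim}
\subsection{Contact structures and convex surfaces}
Contact structures are positive and cooriented. Isotopies and contactomorphisms between them are relative to the boundary.

The \emph{torsion} of a contact manifold is the supremum of the integers $\tau\ge0$ for which
\[\bigl(T^2\times[0,2\pi\tau],\ \ker(\cos z\,dx-\sin z\,dy)\bigr)\]
embeds in its interior. If $\tau\ge1$ and the manifold is tight, these tori are incompressible. Indeed, every slope is realized by a Legendrian leaf of some level torus, so a compressing disk would extend to a disk with Legendrian boundary of twisting zero.

\begin{theorem}[Giroux \cite{Gi91,Gi01}, Honda \cite{Ho1}]\label{thm:convex}
Let $\Sigma$ be a compact oriented surface in a contact manifold, either closed or with Legendrian boundary of nonpositive twisting.
\begin{enumerate}[(1)]
\item A small perturbation fixing $\partial\Sigma$ makes $\Sigma$ convex.
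\item If $\Sigma$ is convex, any foliation divided by its dividing set can be made its characteristic foliation by an isotopy in an arbitrarily thin neighborhood.
\item A convex $\Sigma\ne S^2$ has a tight invariant neighborhood if no closed dividing curve is contractible. It has no tight neighborhood if its dividing set is disconnected and has a contractible closed component.
\end{enumerate}
In (1) and (2), a collar of the boundary that already has the required form can be kept fixed.
\end{theorem}

By (2), the classification of tight contact structures does not depend on the choice of boundary foliation with a given dividing set.

\subsection{Bands and layers}
Write a band of width $\ell$ as $J\times S^1$ with coordinates $(x,\theta)$, where $J=\RR/\ell\ZZ$ or $J=[\frac14,\ell+\frac34]$. Let $z$ be the outward normal coordinate. We take the contact form near the band to be, up to overall sign, the \emph{standard} form
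\[\sin(\pi x)\,d\theta+\cos(\pi x)\,dz.\]
The integers in $J$ are the $\ell$ \emph{marked points}, and their fibers are Legendrian. The dividing curves lie over the half-integers, and the coefficient of $d\theta$ gives them alternating \emph{signs}. We identify bands of different widths by rescaling $J$, away from its ends if it is an interval.

An $S^1$-invariant form on $F\times S^1$ can be written $f\,d\theta+\beta$. The contact condition is $f\,d\beta+\beta\wedge df>0$ for the appropriate orientation of $F$, and this is convex in $\beta$.

\begin{prop}[Lutz \cite{Lu}; see also \cite{Gi01}]\label{prop:lutz}
Let $F$ be a compact connected surface, possibly with corners, and fix an invariant contact germ $f\,d\theta+\beta$ along $\partial F\times S^1$. Let $E\subset F$ be a nonempty properly embedded $1$-manifold that is the regular zero set of an extension of $f$. Then the germ extends to an invariant contact structure with $f^{-1}(0)=E$, whose isotopy class depends only on that of $E$.
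\end{prop}

The surfaces $F\times\{\theta\}$ are convex with dividing set $E$, so Theorem~\ref{thm:convex}(3) applies to these structures.

A \emph{diagram} from width $k$ to width $\ell$ is such a $1$-manifold $E\subset J\times[0,1]$, up to isotopy, with $k$ marked points at the bottom and $\ell$ at the top. Its \emph{layer} is the corresponding invariant structure, with the standard germ along the whole boundary. If $\eta$ is a contact structure on $M$ of width $k$ in a band, define $E\eta$ by attaching a collar $\partial M\times[0,1]$ that is this layer over the band and is $z$-invariant elsewhere. The operation respects isotopy and contactomorphism, and it has these properties:
\begin{itemize}
\item $\eta$ embeds in $E\eta$, the product diagram acts as the identity, and $E'(E\eta)=(E'E)\eta$;
\item diagrams on different bands commute;
\item $E\eta$ is overtwisted if $E$ has a contractible closed component and also an arc.
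\end{itemize}

\begin{definition}
A \emph{fold} is a diagram without closed components in which all $k\ge1$ bottom points are joined to the top. It is a \emph{rotation} if $\ell=k$ and a \emph{cup} if $\ell=k+2$. A \emph{cap} is a cup turned upside down.
\end{definition}

On an annular band the only rotation is the identity. On a torus band the rotations form an infinite cyclic group, generated by the shift by two marked points, and this group acts freely on folds by precomposition. A cup or cap has one \emph{short arc}, which joins two consecutive marked points. We say that it \emph{straddles} the dividing curve between them, and we give it the sign of that curve. Two cups straddling the same curve differ by precomposition with a rotation. Cups and caps whose short arcs are disjoint and unnested commute after relabeling the marked points, and we keep the same letters for the relabeled diagrams.

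\begin{theorem}[Honda \cite{Ho1,Ho2}; see also \cite{HKM}]\label{thm:invariant}\leavevmode
\begin{enumerate}[(1)]
\item A tight contact structure on $D^2\times S^1$, with invariant convex boundary whose dividing curves are fibers, is isotopic to the invariant structure of a system of disjoint chords in $D^2$.
\item Let $J$ be a circle. Suppose a tight contact structure on $J\times[0,1]\times S^1$ is standard at both ends, and a convex annulus $J\times[0,1]$ has a dividing set $E$ with an arc joining the two ends. Then the structure is the layer of $E$.
\end{enumerate}
\end{theorem}

Part (1) applies equally over a rectangle, after rounding the corners in the base.

\subsection{Bypasses}
We use bypasses as in \cite{Ho1}. A bypass is attached along an arc that meets the dividing set three times, and it \emph{straddles} the curve through the middle point. A boundary-parallel dividing arc on a convex surface with Legendrian boundary yields a bypass, unless the surface is a disk with just one dividing arc.

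\begin{lemma}\label{lem:bypass}
Let $\xi$ be tight, and let $\gamma$ be a dividing curve in a band of width at least $3$. Then $\xi=u\eta$ for some $\eta$ and some cup $u$ straddling $\gamma$ if and only if $\xi$ contains a bypass straddling $\gamma$ whose arc lies in the band and meets three different dividing curves.
\end{lemma}
\begin{proof}
The short arc of a cup is boundary-parallel, so it yields such a bypass. Conversely, let $A$ be an annulus containing the attaching arc, the three curves, and no other dividing curve. The collar of $\partial M$ cut off by the bypass can be taken $z$-invariant outside $A\times[0,1]$. The inner copy of $A$ carries one dividing curve, and we make it standard. Then $A\times[0,1]$ is a tight solid torus with two marked points at the top and none at the bottom. By Theorem~\ref{thm:invariant}(1), it is the invariant structure of a single arc.
\end{proof}

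Thus $\xi$ is primitive exactly when it is not of the form $u\eta$ for a cup $u$.

We also use Honda's imbalance principle. Suppose the ends of a tight $T^2\times[0,1]$ have $2n$ and $2n'$ dividing curves, of slopes $\gamma$ and $\gamma'$. Let $\sigma$ be a third slope with
\begin{equation}\label{eq:imbalance}
n\,|\sigma\cdot\gamma|>n'\,|\sigma\cdot\gamma'|.
\end{equation}
Then every convex annulus joining Legendrian rulings of slope $\sigma$ has a boundary-parallel arc on the first torus. Such a $\sigma$ exists if $\gamma\ne\gamma'$ or $n>n'$.

\begin{lemma}\label{lem:product}
Let $T^2\times[0,1]$ be tight with convex boundary. If $T^2\times\{0\}$ has width at least $4$ and no cup splits off along it, then the structure is the layer of a fold with bottom $T^2\times\{0\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bypass}, no convex annulus joining rulings has a boundary-parallel arc on $T^2\times\{0\}$. So the slopes agree, by \eqref{eq:imbalance}, and the dividing set of a convex annulus $J\times[0,1]$ is a fold. Apply Theorem~\ref{thm:invariant}(2).
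\end{proof}

\subsection{Known classification results}
On a boundary torus with two dividing curves, call a bypass \emph{essential} if its arc meets the two curves alternately. Such a bypass cuts off a basic slice, and every basic slice next to the boundary arises this way. The sign of the slice is the sign of the curve that the bypass straddles.

\begin{theorem}[Honda {\cite[Sections 4 and 5.2]{Ho1}}; see also \cite{Gi00}]\label{thm:two}
Suppose each boundary torus has two dividing curves.
\begin{enumerate}[(1)]
\item In the notation of Theorem~\ref{thm:thick}(1), minimally twisting structures on $T^2\times[0,1]$ are classified by the numbers $e_i\in\{0,\dots,d_i\}$ of positive basic slices in the blocks. There is an essential bypass of sign $\eps$ at a given end if and only if the block at that end has a slice of sign $\eps$.
\item For each $j\ge1$, there are two tight structures on $T^2\times[0,1]$ with $j$ extra half twists. Each has essential bypasses of exactly one sign at each end.
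\item The $r$ tight structures on a solid torus of slope $-p/q<-1$ are described by blocks as in (1), and the block at the boundary has $|r_k|-1$ slices.
\end{enumerate}
\end{theorem}

\begin{theorem}[Colin, Giroux, and Honda {\cite[Th\'eor\`emes 0.6 and 0.8]{CGH}}]\label{thm:CGH}
Let $V$ be a compact $3$-manifold with a fixed germ of contact structure along its possibly empty boundary. The tight contact structures with this germ and a given finite torsion form finitely many orbits under the group generated by isotopies relative to $\partial V$ and Dehn twists along tori in the interior of $V$.
\end{theorem}

\section{Bypasses on a band}\label{sec:band}
In Sections~\ref{sec:cups} and~\ref{sec:param}, equality of contact structures can be read consistently as either isotopy or contactomorphism.

\subsection{Cups and caps}\label{sec:cups}
\begin{lemma}\label{lem:fold}
A fold $E$ acts injectively, and each of $\eta$ and $E\eta$ embeds in the other. In particular, one is tight if and only if the other is, and they have the same torsion.
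\end{lemma}
\begin{proof}
By splitting off innermost arcs at the top, we see that a fold is a rotation or a product of cups. Given a cup $u$, let $c$ be a cap joining an endpoint of the short arc of $u$ to a neighboring marked point off that arc. Then $cu$ is a rotation. Hence $E'E=\id$ for some diagram $E'$, and $\eta\subset E\eta\subset E'E\eta=\eta$.
\end{proof}

The next lemma compares two bypasses without assuming that they are disjoint.

\begin{lemma}\label{lem:two}
Suppose $\xi=u_1\eta_1=u_2\eta_2$ is tight, where $u_1$ and $u_2$ are cups.
\begin{enumerate}[(a)]
\item If the cups straddle the same curve, then $u_2=u_1\rho$ and $\eta_1=\rho\eta_2$ for a rotation $\rho$. Otherwise their short arcs have no common endpoint.
\item Suppose they straddle different curves, and lie either in different bands or in a band where $\xi$ has width at least $5$. Then $\eta_1=u_2\zeta$ and $\eta_2=u_1\zeta$ for some $\zeta$.
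\item Suppose they straddle different curves of a band where $\xi$ has width $4$. Then $\eta_1=\eta_2$, and this structure is fixed by the rotations of that band.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first statement follows from injectivity. Suppose the short arcs share exactly one endpoint, and let $c$ be a cap straddling the same curve as $u_1$. Then $cu_1$ has a contractible loop, while $cu_2$ is a rotation. So $c\xi$ is both overtwisted and tight, which is absurd.

(b) There is a cap $c$ whose short arc shares one endpoint with one of the cups, say $u_1$, and no endpoint with the other. For different bands this is clear. In one band of width at least $5$, it holds because some marked point outside the four endpoints is adjacent to one of them. Normalize $c$ so that $cu_1=\id$. Then
\[\eta_1=c\xi=cu_2\eta_2=u_2\zeta,\qquad\text{where }\zeta=c\eta_2.\]
Now $u_2\eta_2=u_1u_2\zeta=u_2u_1\zeta$, and injectivity gives $\eta_2=u_1\zeta$.

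(c) Number the marked points so that the short arcs are $\{1,2\}$ and $\{3,4\}$, and let $c$ be a cap at $\{2,3\}$. In an annular band $cu_1=cu_2=\id$, and we are done.

In a torus band, take also a cap $c'$ at $\{4,1\}$, and lift the marked points to $\ZZ$. Up to rotation, the two through arcs of $u_1$ end at $(3,4)$, and those of $u_2$ end at $(5,6)$. After attaching $c'$, both pairs end at $(3,6)$. After attaching $c$ instead, they end at $(1,4)$ and $(5,8)$, which differ by a full turn. In width $2$ the full turn $\rho$ generates the rotations. Applying $c'$ and $c$ to $\xi$ therefore gives $\eta_1=\rho^a\eta_2$ and $\eta_1=\rho^{a+1}\eta_2$ for some integer $a$. Hence $\rho\eta_2=\eta_2=\eta_1$.
\end{proof}

These cases are exhaustive, since in width $3$ any two short arcs meet.

\begin{definition}\label{def:flex}
A tight structure $\eta$ of width $2$ in a band is \emph{$\eps$-flexible} there if $u_1\eta=u_2\eta$ for two cups of sign $\eps$ that straddle different curves.
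\end{definition}

By Lemma~\ref{lem:two}(c), a flexible structure is fixed by the rotations of the band, so the choice of the two cups does not matter. In an annular band, such a pair of cups exists for only one sign. By Lemma~\ref{lem:fold}, folding another band neither creates nor destroys flexibility.

\subsection{Parametrizing the contact structures}\label{sec:param}
We now allow a fold to have a component in each band. A \emph{presentation} of a tight structure $\xi$ is a pair $(E,\eta)$, where $E$ is a fold and $E\eta=\xi$. We identify $(E\rho,\eta)$ with $(E,\rho\eta)$ for every rotation $\rho$. A presentation is \emph{reduced} if $\eta$ is primitive. A \emph{slide} replaces a reduced presentation $(Eu_1,\eta)$ by $(Eu_2,\eta)$, where $\eta,u_1,u_2$ are as in Definition~\ref{def:flex}.

\begin{prop}\label{prop:param}
Every tight structure has a reduced presentation. Two reduced presentations give the same structure if and only if they are related by slides.
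\end{prop}
\begin{proof}
Call the passage from $(E,u\eta)$ to $(Eu,\eta)$ a \emph{step}, where $u$ is a cup. Steps lower the total width of the second entry, so every presentation leads to a reduced one. Every presentation of $\xi$ is reached by steps from $(\id,\xi)$, and slides do not change $\xi$. It therefore suffices to show that all reduced presentations reached from a given $(E,\eta)$ are related by slides.

We induct on the total width of $\eta$. Consider two first steps, given by $\eta=u_1\eta_1=u_2\eta_2$. By induction, each leads to a single slide class, and we must show that the two classes agree. If the cups straddle the same curve, the two steps coincide. In case (b) of Lemma~\ref{lem:two}, both can be continued to $(Eu_1u_2,\zeta)$. In case (c), $\eta_1=\eta_2$ is flexible in the band $B$ of the cups. Write $\eta_1=E'\zeta$ with $\zeta$ primitive and $E'$ a fold that is the identity in $B$. Then $\zeta$ is flexible in $B$ for the same sign. The two steps lead to $(EE'u_1,\zeta)$ and $(EE'u_2,\zeta)$, which differ by a slide.
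\end{proof}

In each band, choose one representative for each class of folds modulo precomposition with rotations. Since rotations act freely, a reduced presentation is the same as a primitive $\eta$ together with one such class in each band. A slide in $B_i$ changes only the class in $B_i$. It does not change $\eta$, because a flexible structure is fixed by the rotations of $B_i$.

\begin{lemma}\label{lem:count}
Let $\eta$ be primitive of width $k$ in $B_i$. Modulo rotations and the slides allowed by $\eta$, there are $w_i(\eta,\ell)$ folds from width $k$ to width $\ell$ in $B_i$.
\end{lemma}
\begin{proof}
Up to rotation, a fold is determined by its $j=(\ell-k)/2$ arcs with both ends at the top. Each of these cuts off an interval of $J$, and we record the initial point of that interval. If $J$ is a circle, cyclic matching of brackets shows that every set of $j$ marked points arises exactly once, so there are $\binom\ell j$ classes. If $J$ is an interval, every bracket has to close before the end, and we get the ballot number $\binom\ell j-\binom\ell{j-1}$. This settles the rigid case.

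Now let $k=2$ and $\ell=2n$. In a torus band, fill in the bottom circle with a disk containing one chord. Classes of folds then correspond to systems of $n$ disjoint chords in a disk, with one chord distinguished. For a slide of sign $\eps$, the folds $Eu_1$ and $Eu_2$ give the same system of chords, and their distinguished chords border a common region of sign $-\eps$. Conversely, given two chords bordering such a region, join them by an arc in the region and remove a disk neighborhood of the arc. What remains is a fold $E$ from width $4$ that exhibits a slide between them.

Suppose $\eta$ is flexible for $\eps$ only. Each chord borders exactly one region of each sign, so the slide classes are the systems of chords with a distinguished region of sign $-\eps$. There are $C_n$ systems, each with $n+1$ regions, and turning the disk by one marked point exchanges the signs. So there are $\frac12(n+1)C_n=\frac12\binom{2n}n$ classes. If $\eta$ is flexible for both signs, any two chords are related by slides, and there are $C_n$ classes.

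In an annular band, join the two bottom points by an arc. We get a system of $n$ chords with a distinguished chord bordering the outer region. As before, slides relate any two such chords, so there are $C_n$ classes.
\end{proof}

\subsection{States and gluing}\label{sec:states}
Let $X$ be a compact $3$-manifold, possibly disconnected, whose bands are matched in pairs $B,B^*$ that are to be glued. A layer $E$ on $B$ can be attached by its other end to $B^*$. We then denote it by $E^*$, so that $(E_1E_2)^*=E_2^*E_1^*$. If $u$ is a cup, then $u^*$ is a cap.

\begin{definition}
A \emph{state} is a contactomorphism class of contact structures on $X$ for which matched bands have equal widths. We identify the states $\rho\eta$ and $\rho^*\eta$ for every rotation $\rho$. A \emph{contraction} replaces a state $u\eta$ by $u^*\eta$, where $u$ is a cup.
\end{definition}

\begin{lemma}\label{lem:states}
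Let $\xi_0$ be a tight primitive state with all widths at least $3$. Let $\mathcal S$ be the set of states that can be taken to $\xi_0$ by contractions. Then each state in $\mathcal S$ embeds in $\xi_0$ and has widths at least those of $\xi_0$. Moreover, $\mathcal S$ is closed under contractions and their inverses.
\end{lemma}
\begin{proof}
A contraction lowers widths, and $u\eta\subset\eta\subset u^*\eta$ by Lemma~\ref{lem:fold}. This proves the first statement, so all states in $\mathcal S$ are tight. Closure under inverse contractions holds by definition.

We prove closure under contractions by induction on the total width. The state $\xi_0$ has no contraction. Any other $\xi\in\mathcal S$ can be written $\xi=u_1\eta_1$ with $\xi_1=u_1^*\eta_1\in\mathcal S$. In particular, $\xi$ has width at least $5$ in the band of $u_1$. Suppose that also $\xi=u_2\eta_2$, and put $\xi_2=u_2^*\eta_2$. If the cups straddle the same curve of the same band, then $\xi_2=\xi_1$. Otherwise Lemma~\ref{lem:two}(b) gives a $\zeta$ with
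\[\xi_1=u_1^*u_2\zeta,\qquad \xi_2=u_2^*u_1\zeta.\]

Suppose first that $u_1^*$ and $u_2$ lie in the same band and that their short arcs meet. They cannot share both endpoints, since $\xi_1$ is tight. So $u_1^*u_2$ is a rotation $\rho$. Then $u_2^*u_1=\rho^*$, and $\xi_2=\xi_1$.

In all other cases, $u_1^*$ commutes with $u_2$, and $u_2^*$ commutes with $u_1$. Then $\xi_1=u_2u_1^*\zeta$ and $\xi_2=u_1u_2^*\zeta$ both contract to $u_1^*u_2^*\zeta$. This state lies in $\mathcal S$ by the induction hypothesis applied to $\xi_1$. Hence $\xi_2\in\mathcal S$.
\end{proof}

Form a contact manifold with corners $\widehat V$ from $(X,\xi_0)$ by joining each matched pair with a standard product $B\times[-1,1]$. Let $\Sigma$ be the union of the surfaces $B\times\{0\}$. For an annular band, let $C\subset B$ be the collar of $\partial B$ given by $x\le\frac54$ or $x\ge\ell-\frac14$. It contains the two outermost Legendrian fibers. Let $V\subset\widehat V$ be the smooth compact manifold obtained by deleting an open collar of $\partial\widehat V$ that contains every $C\times[-1,1]$.

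\begin{prop}\label{prop:glue}
Let $\xi_0$ be as in Lemma~\ref{lem:states}, and let $\Sigma'$ be the image of $\Sigma$ under an isotopy supported in $V$.
\begin{enumerate}[(1)]
\item Every compact subset of $V\setminus\Sigma'$ has a neighborhood that embeds in $(X,\xi_0)$.
\item If $\Sigma'$ is convex, it has at least as many dividing curves as $\Sigma$.
\item The contact manifold $V$ is tight.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\phi_t$ be the isotopy. If $t'$ is close to $t$, then $\phi_t(B\times\{\frac12\})$ is disjoint from, and parallel to, both $\phi_t(B\times\{0\})$ and $\phi_{t'}(B\times\{0\})$. So there is a sequence $\Sigma=\Sigma_0,\Sigma_1,\dots,\Sigma_e=\Sigma'$ in which each surface comes from the preceding one by moving one component across a product region. Every annular component has some $C\times\{z\}$ as a collar of its boundary. We make all the $\Sigma_i$ convex by Theorem~\ref{thm:convex}(1), which for an annulus we apply between the outermost Legendrian fibers.

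If $\Sigma_i$ is standard, it determines a state: cut $\widehat V$ along $\Sigma_i$, and remove the corners by adding a $z$-invariant collar over the rest of $\partial X$. We claim that each $\Sigma_i$ can be made standard, with state in $\mathcal S$. The state of $\Sigma_0$ is $\xi_0$.

Assume the claim for $\Sigma_i$, and let $R$ be the next product region. It lies in the manifold cut open along $\Sigma_i$, which is tight. So the dividing curves on the new component are essential, and we can make that component standard by Theorem~\ref{thm:convex}(2). If it is an annulus, then $R$ is a solid torus, and Theorem~\ref{thm:invariant}(1) shows that $R$ is the layer of a diagram without closed components.

In either case, as long as a cup splits off $R$ along $\Sigma_i$, transfer it to the other side. Each transfer is a contraction. By Lemma~\ref{lem:states}, the state stays in $\mathcal S$, so its widths stay at least $3$. When the process stops, what is left of $R$ is a fold $E$ whose top lies in $\Sigma_{i+1}$. For an annulus this is clear from the diagram, and for a torus it is Lemma~\ref{lem:product}. Crossing this fold replaces a state $E^*\eta$ by $E\eta$. As $E$ is a rotation or a product of cups, this is a sequence of inverse contractions. The claim follows.

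All the perturbations can be made in an arbitrarily thin neighborhood of the surfaces, so Lemma~\ref{lem:states} gives (1) and (2). Finally, any disk in the interior of $V$ can be shrunk into a small ball by an ambient isotopy, so it is disjoint from some $\Sigma'$. By (1), it is not an overtwisted disk.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Proposition~\ref{prop:param} gives the existence and uniqueness of the primitive structure. Slides in different bands are independent, so Lemma~\ref{lem:count} gives the formula. Folds preserve torsion by Lemma~\ref{lem:fold}, so the same argument computes $N_\tau$.
\end{proof}

For part (2), we need one manifold that carries primitive structures of every width. Let $F$ be a torus with an open disk removed, and put $W=F\times S^1$.

\begin{lemma}\label{lem:W}
For each $n\ge2$, there is a primitive tight contact structure $\omega_n$ of torsion zero on $W$ whose dividing set consists of $2n$ circles $\{\mathrm{pt}\}\times S^1$.
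\end{lemma}
\begin{proof}
Let $E_0\subset\RR^2/\ZZ^2$ be a pair of parallel closed geodesics. Choose a straight segment of irrational slope that crosses $E_0$ exactly $n$ times, and identify $F$ with the complement of a thin neighborhood of the segment. Let $\omega_n$ be the invariant structure of $E_0\cap F$. It embeds in the invariant structure of $E_0$ on $T^3$, which is the standard Stein fillable structure. Hence $\omega_n$ is tight, and it has torsion zero because fillable structures do \cite{Ga}.

If $\omega_n=u\eta$, then a cap $c$ straddling the same curve as $u$ makes $c\omega_n$ overtwisted. On the other hand, $c\omega_n$ is invariant, and a closed component of its diagram consists of the short arc of $c$ and an arc of $E_0$. In $\RR^2/\ZZ^2$, this loop is homotopic to a nonconstant geodesic path along $E_0$ followed by a path in the segment. It is not contractible, because two lines of different slopes in $\RR^2$ meet only once. So $c\omega_n$ is tight by Theorem~\ref{thm:convex}(3), a contradiction.
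\end{proof}

\begin{lemma}\label{lem:tori}
Assume $(*)$. Form $V$ by attaching a copy of $W$ to $M$ along each of some of the bands, matching fibers with circles $\{\mathrm{pt}\}\times S^1$. Let $\Sigma$ be the gluing surface. Then every incompressible torus in $V$ can be isotoped off $\Sigma$, and every Dehn twist along an interior torus preserves $\Sigma$ up to isotopy relative to $\partial V$.
\end{lemma}
\begin{proof}
The surface $\Sigma$ is $\pi_1$-injective on both sides and the pieces are irreducible, so $V$ is irreducible and $\Sigma$ is incompressible. Isotope an incompressible torus to meet $\Sigma$ in as few circles as possible, and suppose that some remain. They are essential in both surfaces. They cut the torus into incompressible annuli, lying alternately in $M$ and in copies of $W$. By minimality, none of these is parallel into $\Sigma$.

Each circle is isotopic to a fiber. In an annular band this is automatic. In a torus band it holds because the adjacent annulus in $W$ is essential, and essential annuli in $F\times S^1$ are vertical since $\chi(F)<0$. Now $(*)$ says that the annuli in $M$ are parallel into $\Sigma$, a contradiction.

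A twist along an incompressible torus is therefore isotopic to one supported away from $\Sigma$. A compressible torus lies in a ball or bounds a solid torus. A twist along it is supported in a ball or a solid torus, and so is isotopic to the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Theorem~\ref{thm:CGH}, each $N_\tau(\vec\ell)$ is finite. So it suffices to bound the widths of primitive structures of torsion at most $\tau$. Suppose that $\eta_1,\eta_2,\dots$ are such structures, with total width tending to infinity. After passing to a subsequence, the width of each band is either constant, or at least $5$ and strictly increasing. We regard the bands of constant width as part of the fixed dividing set.

For each remaining band, of width $\ell$ in $\eta_i$, take a copy of $(W,\omega_n)$. For a torus band, take $2n=\ell$ and match the band with $\partial W$. For an annular band, take $2n\in\{\ell+1,\ell+2\}$ and match it with an annular band of width $\ell$ in $\partial W$, placed so that the signs agree. A cup in this annular band would be a cup in $\partial W$, so $\omega_n$ is primitive there too. Together with $\eta_i$, these pieces form a state as in Lemma~\ref{lem:states}. Gluing as in Section~\ref{sec:states} gives a contact structure $\zeta_i$ on $\widehat V$.

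The manifold $\widehat V$ and the surface $\Sigma$ do not depend on $i$. Neither does the boundary germ of any piece, except in the glued torus bands and in the middle parts of the glued annular bands. After attaching invariant collars to the pieces, we may therefore assume that all the $\zeta_i$ agree on a fixed neighborhood of the closure of $\widehat V\setminus V$.

By Proposition~\ref{prop:glue}(3), each $(V,\zeta_i)$ is tight. A torsion layer in it is a neighborhood of an incompressible torus, so $\Sigma$ can be isotoped off the layer by Lemma~\ref{lem:tori}. By Proposition~\ref{prop:glue}(1), the layer embeds in $(M,\eta_i)$ or in some $(W,\omega_n)$. Thus $(V,\zeta_i)$ has torsion at most $\tau$.

By Theorem~\ref{thm:CGH}, there are indices $i<i'$ and a product $g$ of isotopies and Dehn twists of $V$ such that $g_*\zeta_i=\zeta_{i'}$. Extend $g$ by the identity to $\widehat V$. By Lemma~\ref{lem:tori}, the surface $g(\Sigma)$ is isotopic to $\Sigma$ by an isotopy supported in $V$. It is convex for $\zeta_{i'}$, with as many dividing curves as $\Sigma$ has for $\zeta_i$. This is fewer than $\Sigma$ has for $\zeta_{i'}$, contradicting Proposition~\ref{prop:glue}(2). So the widths are bounded.

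Finally, suppose $M$ contains no incompressible torus. Then tight structures on $M$ have torsion zero, and Dehn twists along tori are isotopic to the identity. So Theorem~\ref{thm:CGH} shows that each $N(\vec\ell)$ is finite, and the bound on widths leaves finitely many primitive isotopy classes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torus}]
Condition $(*)$ holds for the band $\partial M$. Let $a$ and $b$ count the structures of width $2$ that are flexible for both signs and for exactly one sign, respectively. Let $c_k$ count the rigid primitive structures of width $2k$. The formula is then Theorem~\ref{thm:main}, and each $\binom{2n}{n-k}/C_n$ is a rational function of $n$.

If $M$ is hyperbolic, it has no essential annulus, and all its incompressible tori are boundary-parallel. In a primitive structure of width at least $4$, every boundary-parallel convex torus has slope $\gamma$ by Lemma~\ref{lem:product}. Such a structure has torsion zero, so its width is bounded independently of $\tau$.
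\end{proof}

\section{The solid torus and the thickened torus}\label{sec:tori}
We now count isotopy classes on these two manifolds. The remaining task is to recognize the flexible structures.

\begin{lemma}\label{lem:flex}
Let $\eta$ be tight on a solid torus or on $T^2\times[0,1]$, with two dividing curves on each boundary torus. Then $\eta$ is $\eps$-flexible along a boundary torus $T$ if and only if it has an essential bypass of sign $\eps$ along $T$.
\end{lemma}
\begin{proof}
We can give a layer rulings of any slope $\sigma$ other than the fiber. To do so, replace $d\theta$ by $d\theta-\lambda\,d\varphi$, where $\varphi$ is an angular coordinate on $J$ and $\lambda$ is a suitable constant. This changes neither the contact condition nor the diagram $E$. The layer then contains an annulus of slope $\sigma$ that joins rulings and is transverse to $\partial_\theta$. This annulus is convex, it covers $J\times[0,1]$, and its dividing set is the preimage of $E$.

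Suppose $\eta$ has an essential bypass of sign $\eps$. In the basic slice that it cuts off, take a convex annulus as in \eqref{eq:imbalance}. It has a boundary-parallel arc on $T$, which straddles the curve of sign $\eps$ by Theorem~\ref{thm:two}(1). Extend the annulus across a cup $u$ of sign $\eps$. The region of sign $\eps$ between the through arcs of $u$ is a rectangle, so the extended arc is still boundary-parallel. It straddles the curve of sign $\eps$ that $u$ does not straddle. By Lemmas~\ref{lem:bypass} and~\ref{lem:two}(c), $\eta$ is $\eps$-flexible.

Conversely, let $\xi=u_1\eta=u_2\eta$, with cups of sign $\eps$. Number the dividing curves on $T$ in cyclic order as $\gamma_1,\dots,\gamma_4$, so that the cups straddle $\gamma_1$ and $\gamma_3$. For the solid torus, let $\mathcal F$ be the family of convex meridian disks in $\xi$ bounded by rulings. For $T^2\times[0,1]$, let $\mathcal F$ be the family of convex annuli joining rulings of a fixed slope that satisfies \eqref{eq:imbalance} with $n=2$ and $n'=1$. Every member of $\mathcal F$ has a boundary-parallel arc on $T$, and so yields a bypass. By Lemmas~\ref{lem:bypass} and~\ref{lem:two}(a), this bypass straddles $\gamma_1$ or $\gamma_3$. Both possibilities occur, as we see by extending a surface in $\eta$ across $u_1$ or across $u_2$.

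Any two members of $\mathcal F$ are isotopic through surfaces bounded by rulings. Discretizing as in Proposition~\ref{prop:glue}, we can join them by a chain in $\mathcal F$ whose consecutive members are disjoint. Along such a chain the straddled curve has to change. So $\xi$ contains disjoint bypasses straddling $\gamma_1$ and $\gamma_3$. Removing the first leaves $\eta$, by injectivity, and merges $\gamma_4,\gamma_1,\gamma_2$ into a single curve $\gamma'$. The arc of the second bypass now meets $\gamma',\gamma_3,\gamma'$ in this order. It is therefore an essential bypass of sign $\eps$ in $\eta$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:LZ}]
A convex meridian disk has a boundary-parallel arc, so all primitive structures on the solid torus have width $2$. For slope $-1$, the only one is the invariant structure of a single chord, and its diagrams show that it is flexible for both signs. For other slopes, apply Theorem~\ref{thm:two}(3) and Lemma~\ref{lem:flex}. There are $2r/|r_k|=2(r-s)$ structures whose boundary block has slices of a single sign, and these are flexible for one sign. The other $2s-r$ are flexible for both. By Theorem~\ref{thm:main}(1), the count is
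\[(r-s)\binom{2n}n+(2s-r)C_n=C_n\bigl((r-s)n+s\bigr).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
Folds are nonrotative, and by Lemma~\ref{lem:fold} they do not change the twisting. By Lemma~\ref{lem:product}, a primitive structure of width at least $4$ at either end is nonrotative. So the primitive structures to be counted are those of Theorem~\ref{thm:two}(1) and (2), and Lemma~\ref{lem:flex} determines their weights.

Consider a minimally twisting structure. Its weight at $T^2\times\{0\}$ is $\frac12(n_0+1)C_{n_0}$ if $e_1\in\{0,d_1\}$, and $C_{n_0}$ otherwise. These weights sum over $e_1$ to $(n_0+d_1)C_{n_0}$, and the other end is treated in the same way. If $h\ge2$, the two ends are independent, and each inner block contributes a factor $d_i+1$. If $h=1$, the same block governs both ends, and the total is
\[2\cdot\frac{(n_0+1)C_{n_0}}2\cdot\frac{(n_1+1)C_{n_1}}2+(d_1-1)C_{n_0}C_{n_1}.\]
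This proves (1). For (2), there are two primitive structures, and each contributes $\frac12\binom{2n_0}{n_0}\cdot\frac12\binom{2n_1}{n_1}$.
\end{proof}

\end{document}
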